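\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsfonts,mathrsfs,amsthm}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IX}{\mathbb{X}}
\newcommand{\Id}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pa}{/\!/}
\newcommand{\dom}{\mathsf{D}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A direct proof of the covariant Feynman-Kac formula on infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Feynman-Kac formula of G\"uneysu, Milatovic and Truc for Hermitian vector bundles over possibly locally infinite weighted graphs, in which neither the graph nor the potential is approximated.
\end{abstract}

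\section{Introduction}

A path integral formula for scalar magnetic Schr\"odinger semigroups on arbitrary weighted graphs was established by G\"uneysu, Keller and Schmidt \cite{GKS}. Shortly afterwards, G\"uneysu, Milatovic and Truc \cite{GMT} treated the covariant operators
$$
H_{\Phi,V}f(x)=\frac{1}{m(x)}\sum_{y}b(x,y)\Big(f(x)-\Phi_{y,x}f(y)\Big)+V(x)f(x),
$$
where $f$ is a section of a Hermitian vector bundle, $\Phi$ is a unitary connection and $V$ is a matrix-valued potential. Their main theorem expresses $\e^{-tH_{\Phi,V}}$ through the parallel transport and a path ordered exponential along a jump process. Vertices may have infinitely many neighbors, the process may explode, and $V$ may be unbounded in both directions.

The proof in \cite{GMT} has three layers. On a finite subgraph, the path integral is shown to be a self-adjoint semigroup, by means of the Markov property and time reversal, and its generator is computed. The graph is then exhausted, with the help of a Mosco convergence theorem from \cite{GKS}. Finally, a truncation of $V$ is removed using monotone convergence of forms, an abstract domination theorem and the scalar formula of \cite{GKS}. Finite subgraphs and Mosco convergence are also the route taken for unitary groups in \cite{GK}. On \emph{finite} graphs, Kassel and L\'evy \cite[Theorem 4.1]{KL} obtain a covariant formula directly from a perturbation expansion of the matrix exponential. In another direction, Misumi \cite{Mi} has recently developed a general theory of stochastic transport over quasi-regular Dirichlet spaces.

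\emph{We show that the theorem of \cite{GMT} follows, in its full generality, by iterating Duhamel's formula on the infinite graph itself.} Write $H_{\Phi,V}=D-A$, with $D$ the diagonal part. The $n$-th term of the expansion of $\e^{-tH_{\Phi,V}}f$ in powers of $A$ is the contribution of the paths with $n$ jumps, so the issue is whether the remainder tends to zero. We bound the remainder by the $n$-th power of a single scalar operator $P$. The hypothesis on $V$ makes $P$ a self-adjoint contraction in a weighted $\ell^2$-space, without the eigenvalues $\pm1$, and the spectral theorem then shows that its powers tend to zero. This observation replaces all three layers. Besides the spectral theorem, we use only the convergence theorems of integration theory and variation of constants. In particular, the scalar Feynman-Kac formula is proved along the way rather than assumed.

Several ingredients are classical. Expanding by the number of jumps goes back to Feller's construction of the minimal process \cite{Fe}, and the closest earlier argument for bundles is that of \cite{KL}. Viewing a reversible transition operator as a self-adjoint contraction is standard for random walks \cite{Wo}. The elementary Kato inequality and the Green formula used below can be found in \cite{GKS,Sch}. Our contribution is the remainder estimate, which makes the expansion work for unbounded $D$ and $A$.

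The paper is arranged as follows. Section \ref{main} recalls the framework of \cite{GMT} and states the formula (Theorem \ref{FK}). Section \ref{proof} contains the proof, followed by a remark on a larger class of potentials.

\section{Main result}\label{main}

\subsection{Setting}

Let $(X,b,m)$ be a connected weighted graph. Thus $X$ is countable, $m:X\to(0,\infty)$ is arbitrary, and $b:X\times X\to[0,\infty)$ is symmetric, vanishes on the diagonal and satisfies
$$
\deg(x):=\frac{1}{m(x)}\sum_{y\in X}b(x,y)<\infty\quad\text{for all }x\in X.
$$
We write $x\sim y$ if $b(x,y)>0$. We leave aside the trivial graph with one vertex, so that $\deg>0$. The finitely supported functions on $X$ form the space $\mathsf{C}_c(X)$.

\subsection{Vector bundles and connections}

A \emph{Hermitian vector bundle} $F\to X$ is a family of complex Hilbert spaces $(F_x,(\bullet,\bullet)_x)$, $x\in X$, of the same finite dimension. Norms of vectors and of linear maps between fibers are written $|\bullet|$. For a section $g$, the symbol $|g|$ denotes the function $x\mapsto|g(x)|$. We write $\Gamma_c(X,F)$ for the finitely supported sections, and $\Gamma_{\ell^2_m}(X,F)$ for the Hilbert space of sections with
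$$
\|g\|_m^2:=\sum_{x\in X}|g(x)|^2m(x)<\infty .
$$
A \emph{unitary connection} $\Phi$ consists of unitary maps $\Phi_{x,y}:F_x\to F_y$, $x\sim y$, with $\Phi_{y,x}=\Phi_{x,y}^{-1}$. A \emph{potential} $V$ consists of self-adjoint maps $V(x):F_x\to F_x$. We fix $F$, $\Phi$ and $V$.

\subsection{Forms and operators}

Let $Q_{\Phi,0}$ be the closure in $\Gamma_{\ell^2_m}(X,F)$ of the form
$$
\frac12\sum_{x\sim y}b(x,y)\Big(g(x)-\Phi_{y,x}g(y),\,h(x)-\Phi_{y,x}h(y)\Big)_x,\qquad g,h\in\Gamma_c(X,F),
$$
where the sum runs over ordered pairs. A potential $W\geq0$ defines the closed form $Q_W(g,h)=\sum_x(W(x)g(x),h(x))_x\,m(x)$ on its maximal domain. For any form $q$ we abbreviate $q(g):=q(g,g)$.

Suppose that $V=V^+-V^-$ with potentials $V^\pm\geq0$, and that $Q_{V^-}$ is $Q_{\Phi,0}$-bounded with bound $<1$. As in \cite{GMT}, $H_{\Phi,V}$ is then defined as the self-adjoint operator of the closed semibounded form
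$$
Q_{\Phi,V}:=Q_{\Phi,0}+Q_{V^+}-Q_{V^-},\qquad \dom(Q_{\Phi,V}):=\dom(Q_{\Phi,0})\cap\dom(Q_{V^+}).
$$
For the trivial line bundle with the identity connection and a real function $w$ as the potential, these objects are denoted by $Q_{0,w}$ and $H_{0,w}$, and we put $Q:=Q_{0,0}$.

\subsection{The jump process and the Feynman-Kac formula}

Under $\IP^x$, let $(Y_n)_{n\geq0}$ be the Markov chain which starts at $x$ and moves from $y$ to $z$ with probability $b(y,z)/(m(y)\deg(y))$. Let $\xi_1,\xi_2,\dots$ be independent standard exponential variables, independent of the chain, and set
$$
S_n:=\frac{\xi_n}{\deg(Y_{n-1})},\qquad \tau_0:=0,\qquad \tau_n:=S_1+\dots+S_n,\qquad \tau:=\sup_n\tau_n .
$$
For $\tau_n\leq t<\tau_{n+1}$, the jump process and the parallel transport along it are
$$
\IX_t:=Y_n,\qquad \pa^\Phi_t:=\Phi_{Y_{n-1},Y_n}\cdots\Phi_{Y_0,Y_1}:F_{\IX_0}\longrightarrow F_{\IX_t},
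$$
an empty product being the identity. The path ordered exponential $\mathscr{V}^\Phi_t\in\mathrm{End}(F_{\IX_0})$, $0\leq t<\tau$, is the pathwise continuous solution of
\begin{align}
\mathscr{V}^\Phi_t=\mathbf{1}-\int_0^t\mathscr{V}^\Phi_s\,\pa_s^{\Phi,-1}\,V(\IX_s)\,\pa^\Phi_s\Id s.\label{ode}
\end{align}

The following is the main theorem of \cite{GMT}.

\begin{Theorem}\label{FK}
Let $V=V^+-V^-$ with potentials $V^\pm\geq0$, and suppose that the scalar form $Q_{|V^-|}$ is $Q$-bounded with bound $<1$. Then $Q_{V^-}$ is $Q_{\Phi,0}$-bounded with bound $<1$. Moreover, for all $f\in\Gamma_{\ell^2_m}(X,F)$, $t\geq0$ and $x\in X$,
\begin{align}
\e^{-tH_{\Phi,V}}f(x)=\IE^x\left[1_{\{t<\tau\}}\mathscr{V}^\Phi_t\,\pa_t^{\Phi,-1}f(\IX_t)\right],\label{fk}
\end{align}
where the expectation converges absolutely.
\end{Theorem}

\section{Proof of Theorem \ref{FK}}\label{proof}

We fix $f\in\Gamma_{\ell^2_m}(X,F)$ and $t>0$, the case $t=0$ being trivial. The proof consists of four claims.

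\subsection{The form bound}

Claim (i): \emph{$Q_{V^-}$ is $Q_{\Phi,0}$-bounded with bound $<1$.}\vspace{1.2mm}

\emph{Proof}: Choose $0\leq\alpha<1$ and $c\geq1$ with $Q_{|V^-|}\leq\alpha Q+(c-1)\|\bullet\|_m^2$ on $\mathsf{C}_c(X)$. Let $g\in\Gamma_c(X,F)$. Since $\Phi$ is unitary, the reverse triangle inequality gives $Q(|g|)\leq Q_{\Phi,0}(g)$. Therefore
$$
Q_{V^-}(g)\leq Q_{|V^-|}(|g|)\leq\alpha Q_{\Phi,0}(g)+(c-1)\|g\|_m^2 .
$$
By Fatou's lemma, the resulting bound on $Q_{V^-}(g)$ extends to all $g\in\dom(Q_{\Phi,0})$.\hfill$\square$\vspace{2mm}

Adding $c$ to $V^+$ multiplies both sides of (\ref{fk}) by $\e^{-ct}$, so we may assume $V^+\geq c$. Put
$$
w:=c-|V^-|,\qquad \|g\|_*^2:=Q_{\Phi,0}(g)+c\|g\|_m^2,\qquad \kappa:=c/(1-\alpha).
$$
Then $V\geq w$, and the inequalities above give
\begin{align}
&\|\varphi\|_m^2\leq Q_{0,w}(\varphi)&&\text{for }\varphi\in\mathsf{C}_c(X),\label{a}\\
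&Q_{0,w}(|g|)\leq\|g\|_*^2&&\text{for }g\in\Gamma_c(X,F),\label{b}\\
&\|g\|_*^2\leq\kappa\,Q_{\Phi,V}(g)&&\text{for }g\in\dom(Q_{\Phi,V}).\label{c}
\end{align}

\subsection{A scalar contraction}

Let $d:=\deg+w$. Taking $\varphi=1_{\{x\}}$ in (\ref{a}) shows that $d\geq1$. Define
$$
P\varphi(x):=\frac{1}{d(x)m(x)}\sum_{y\in X}b(x,y)\varphi(y)
$$
whenever $\varphi$ takes values in $[0,\infty]$ or the sum converges absolutely.\vspace{1.2mm}

Claim (ii): \emph{For every $g\in\dom(Q_{\Phi,0})$ one has}
$$
\big\|P^n|g|\big\|_m\leq\|g\|_*\quad\text{\emph{for all} }n\geq0,\qquad \lim_{n\to\infty}\big\|P^n|g|\big\|_m=0 .
$$

\emph{Proof}: Let $[\bullet,\bullet]$ be the scalar product of the weighted space $\ell^2_{dm}(X)$. For $\varphi\in\mathsf{C}_c(X)$, expanding the squares in $Q$ gives $Q_{0,w}(\varphi)=[\varphi,\varphi]-[P\varphi,\varphi]$. Thus (\ref{a}), applied to $|\varphi|$, reads
\begin{align}
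\sum_{x,y\in X}b(x,y)|\varphi(x)||\varphi(y)|+\|\varphi\|_m^2\leq[\varphi,\varphi].\label{key}
\end{align}
By monotone convergence, (\ref{key}) holds for all $\varphi\in\ell^2_{dm}(X)$. Hence the Hermitian form $[P\varphi,\psi]=\sum_{x,y}b(x,y)\varphi(y)\overline{\psi(x)}$ converges absolutely on this space (apply (\ref{key}) to $|\varphi|+|\psi|$), and
$$
\big|[P\varphi,\varphi]\big|\leq[\varphi,\varphi]-\|\varphi\|_m^2 .
$$
So $P$ is a self-adjoint contraction of $\ell^2_{dm}(X)$, and neither $1$ nor $-1$ is an eigenvalue. If $\nu$ denotes the spectral measure of $P$ for the vector $\varphi\in\mathsf{C}_c(X)$, the last inequality, applied to $P^n\varphi$, gives
$$
\|P^n\varphi\|_m^2\leq\big[(1-P)P^n\varphi,P^n\varphi\big]=\int_{(-1,1)}\lambda^{2n}(1-\lambda)\Id\nu(\lambda).
$$
The integral equals $Q_{0,w}(\varphi)$ for $n=0$ and decreases to $0$ as $n\to\infty$. Together with (\ref{b}), this proves the claim for $g\in\Gamma_c(X,F)$.

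For general $g$, take $g_k\in\Gamma_c(X,F)$ with $\|g-g_k\|_*\to0$. Then $g_k\to g$ pointwise and $P^n$ has a nonnegative kernel, so Fatou's lemma gives the first assertion. The second follows from
$$
\big\|P^n|g|\big\|_m\leq\big\|P^n|g_k|\big\|_m+\|g-g_k\|_*
$$
on letting first $n\to\infty$ and then $k\to\infty$.\hfill$\square$

\subsection{Expansion of the semigroup}

Set $D(x):=\deg(x)+V(x)$, which satisfies $D(x)\geq d(x)$, and
$$
A(x,y):=\frac{b(x,y)}{m(x)}\Phi_{y,x}\quad(x\sim y),\qquad Ag(x):=\sum_{y\sim x}A(x,y)g(y).
$$
The norms of the terms of the last series add up to $d(x)P|g|(x)$. By Claim (ii) with $n=1$, the map $g\mapsto Ag(x)$ is therefore well defined and $\|\bullet\|_*$-continuous on $\dom(Q_{\Phi,0})$. If $h$ is a section supported at the single vertex $x$, then
$$
Q_{\Phi,0}(g,h)=m(x)\big(\deg(x)g(x)-Ag(x),\,h(x)\big)_x .
$$
This holds for $g\in\Gamma_c(X,F)$ by inspection, and for $g\in\dom(Q_{\Phi,0})$ by continuity. Adding the potential term, we obtain
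\begin{align}
H_{\Phi,V}g(x)=D(x)g(x)-Ag(x)\qquad\text{for }g\in\dom(H_{\Phi,V}).\label{green}
\end{align}

For a family of sections $v(r)=v(r,\bullet)$, measurable in $r\in[0,t]$, put
$$
Jv(x):=\int_0^t|v(r,x)|\Id r,\qquad Kv(r,x):=\int_0^r\e^{-sD(x)}\big(Av(r-s)\big)(x)\Id s .
$$
The integrand in $Kv$ has norm at most $d(x)\e^{-sd(x)}P|v(r-s)|(x)$. Using first $\e^{-sd(x)}\leq1$ and then $\int_0^\infty d(x)\e^{-sd(x)}\Id s=1$, we get
\begin{align}
|Kv(r,x)|\leq d(x)\,PJv(x),\qquad JKv\leq PJv.\label{K}
\end{align}
In particular, $K$ is a well-defined linear map from the space of those $v$ with $P^nJv<\infty$ everywhere for all $n\geq0$ into itself.\vspace{1.2mm}

Claim (iii): \emph{With $u_0(r,x):=\e^{-rD(x)}f(x)$, one has}
$$
\e^{-tH_{\Phi,V}}f(x)=\sum_{n=0}^\infty K^nu_0(t,x)\quad\text{\emph{for all} }x\in X.
$$

\emph{Proof}: Let $u(r):=\e^{-rH_{\Phi,V}}f$. For $r>0$, the spectral theorem and (\ref{c}) give $u(r)\in\dom(H_{\Phi,V})$ and $\|u(r)\|_*\leq(\kappa/r)^{1/2}\|f\|_m$. This bound is integrable over $(0,t]$. Hence, by Claim (ii) and dominated convergence,
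\begin{align}
P^nJu(x)=\int_0^tP^n|u(r)|(x)\Id r\leq m(x)^{-1/2}\int_0^t\big\|P^n|u(r)|\big\|_m\Id r\label{rem}
\end{align}
is finite for every $n$ and tends to $0$ as $n\to\infty$.

The function $u(\bullet,x)$ is continuous on $[0,t]$ and continuously differentiable on $(0,t]$, where by (\ref{green}) it solves
$$
\partial_ru(r,x)=-D(x)u(r,x)+\big(Au(r)\big)(x).
$$
The last term is integrable in $r$, because $PJu(x)<\infty$. Variation of constants in $F_x$ gives $u=u_0+Ku$, and iterating,
$$
u=\sum_{j=0}^{n-1}K^ju_0+K^nu .
$$
By (\ref{K}) and (\ref{rem}), $|K^nu(t,x)|\leq d(x)P^nJu(x)\to0$.\hfill$\square$

\subsection{Summation over paths}

Claim (iv): \emph{Formula (\ref{fk}) holds, with an absolutely convergent expectation.}\vspace{1.2mm}

\emph{Proof}: Put $M_s:=\mathscr{V}^\Phi_s\pa_s^{\Phi,-1}$ and $\Omega_n:=\{\tau_n\leq t<\tau_{n+1}\}$, so that $\{t<\tau\}$ is the disjoint union of the $\Omega_n$. Between jumps, (\ref{ode}) says that $\partial_sM_s=-M_sV(\IX_s)$. At the time $\tau_j$, $M$ is multiplied from the right by $\Phi_{Y_j,Y_{j-1}}$. Thus on $\Omega_n$,
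\begin{align}
M_t=\e^{-S_1V(Y_0)}\Phi_{Y_1,Y_0}\cdots\e^{-S_nV(Y_{n-1})}\Phi_{Y_n,Y_{n-1}}\,\e^{-(t-\tau_n)V(Y_n)}.\label{prod}
\end{align}

Let $x_0:=x$, let $s_1,\dots,s_n\geq0$, and put $r:=t-s_1-\dots-s_n$. By the construction of the process, the $\IP^x$-law of $(Y_j,S_j)_{1\leq j\leq n}$, restricted to $\Omega_n$, has at $(x_j,s_j)_{1\leq j\leq n}$ the density
$$
1_{\{r\geq0\}}\,\e^{-r\deg(x_n)}\prod_{j=1}^n\frac{b(x_{j-1},x_j)}{m(x_{j-1})}\,\e^{-s_j\deg(x_{j-1})}.
$$
Multiplying (\ref{prod}) by this density turns each $V$ into $D$ and each $\Phi$ into $A$. Therefore
\begin{align}
\IE^x\left[1_{\Omega_n}M_tf(\IX_t)\right]
&=\sum_{x_0\sim x_1\sim\dots\sim x_n}\int_{\{r\geq0\}}\e^{-s_1D(x_0)}A(x_0,x_1)\cdots\nonumber\\
&\qquad\cdots\e^{-s_nD(x_{n-1})}A(x_{n-1},x_n)\,\e^{-rD(x_n)}f(x_n)\Id s_1\cdots\Id s_n\nonumber\\
&=K^nu_0(t,x).\label{term}
\end{align}
By the theorems of Fubini and Tonelli, this computation is valid if the random variable on the left is integrable, or if all factors are nonnegative scalars.

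The second case occurs for the trivial line bundle with the identity connection, the potential $w=c-|V^-|$ and the initial value $|f|$. These data satisfy our standing assumptions, so Claim (iii) applies to them. Summing (\ref{term}) over $n$ gives
$$
\IE^x\left[1_{\{t<\tau\}}\e^{-\int_0^tw(\IX_s)\Id s}\,|f|(\IX_t)\right]=\e^{-tH_{0,w}}|f|(x)<\infty .
$$
For the original data, (\ref{prod}) and $V\geq w$ imply $|M_t|\leq\e^{-\int_0^tw(\IX_s)\Id s}$ on $\{t<\tau\}$. Hence $1_{\{t<\tau\}}M_tf(\IX_t)$ is integrable. So (\ref{term}) holds and may be summed over $n$, and Claim (iii) yields (\ref{fk}). This proves Theorem \ref{FK}.\hfill$\blacksquare$

\begin{Remark}
The same proof covers the bundle analogue of the larger class of potentials treated in \cite{GKS}. Assume only that $V\geq w$ for some real function $w$ such that $Q(\varphi)+\sum_xw(x)|\varphi(x)|^2m(x)$ is semibounded on $\mathsf{C}_c(X)$. After adding a constant, this form satisfies (\ref{a}). On $\Gamma_c(X,F)$ put
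$$
q(g,h):=Q_{\Phi,0}(g,h)+\sum_{x\in X}(V(x)g(x),h(x))_x\,m(x),\qquad\|g\|_*^2:=q(g).
$$
Then (\ref{b}) holds, and so Claim (ii) holds on $\Gamma_c(X,F)$.

The form $q$ is closable (for earlier results of this kind see \cite{GKS,Sch}). Indeed, let $(g_k)$ be $\|\bullet\|_*$-Cauchy with $\|g_k\|_m\to0$. Fatou's lemma gives $\|P|g_k|\|_m\leq\liminf_l\|g_k-g_l\|_*\to0$. Hence $Dg_k-Ag_k\to0$ pointwise, that is, $q(g_k,h)\to0$ for every $h\in\Gamma_c(X,F)$. It follows that $\|g_k\|_*^2=\lim_lq(g_k-g_l,g_k)$, and thus $\|g_k\|_*\leq\limsup_l\|g_k-g_l\|_*\to0$.

Now use the domain of the closure of $q$ in place of $\dom(Q_{\Phi,0})$, take $\kappa=1$, and derive (\ref{green}) from $q$ directly. The proofs of Claims (ii)--(iv) then give (\ref{fk}) for the operator associated with this closure.
\end{Remark}

\end{document}
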